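\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\E}{\mathsf{E}}
\renewcommand{\P}{\mathsf{P}}
\renewcommand{\phi}{\varphi}
\newcommand{\barB}{\bar B}
\newcommand{\barzeta}{\bar\zeta}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{Hull boundary of the uniform infinite planar triangulation: a proof from a single layer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Krikun's theorem that in the loopless uniform infinite planar
triangulation the boundary length of the hull of radius $R$, divided by $R^2$, converges to a
Gamma law of parameter $3/2$. Once a single layer is counted, all moments follow from the
binomial theorem. We also recover the time-reversed branching process and the separating
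contour of linear length.
\end{abstract}

\section*{Introduction}

The \emph{uniform infinite planar triangulation (UIPT)} was constructed by Angel and Schramm
\cite{AS}. Angel \cite{A} showed that the outer boundary of its ball of radius $R$ has length
$R^2$ up to logarithmic factors. Krikun \cite{K} found the limit law of this length divided by
$R^2$, described the successive lengths by a branching process run backwards, and constructed a
contour of length $O(R)$ around the ball. His results concern triangulations without loops.

The ban on loops is what makes the proof in \cite{K} laborious. It perturbs the transfer operator
between consecutive boundaries. The powers of the perturbed operator are found there by splitting
it into two operators, solving an equation for the resolvent and analysing its singularity.
Curien and Le~Gall \cite{CL1,CL2} gave a second proof, as part of a functional limit theorem,
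using the peeling process and a stable process conditioned to stay positive. For the UIPT
\emph{with} loops there is no perturbation: coding the hull by a forest of height $R$ and
iterating the offspring generating function gives the law of its boundary length in closed form
\cite{CL3,M}. That formula concerns a different random map and does not hold in the loopless case.
Guitter \cite{G} obtains related limit laws from recursions for slices.

Here we prove the loopless theorem, with all moments and for every root boundary, using no forests,
iterates, resolvents or limiting processes. We count one layer and then make two observations.
First, on suitable test functions one step of the boundary length acts by Pascal's triangle, up to
an error caused by loops. Second, these errors are summable, so the configurations that contain a
loop need not even be counted. Forests appear only for the linear contour, where inserting one tree
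replaces the coefficient asymptotics of \cite{K}.

The decomposition of a layer, the identity \eqref{eq.shift}, the use of moments, the cut in
Lemma~\ref{lemma.beta} and the zigzag shape of the contour are all due to Krikun; we prove
what we need of them. What is new, to our knowledge, is the argument of
Section~\ref{section.moments} and the proof of Lemma~\ref{lemma.insert}. Apart from textbook
facts, we quote only the enumeration of triangulations and the existence and one-endedness of the
UIPT.

Section~1 fixes the notation and states the results. Section~2 counts one layer, and Section~3
proves the limit theorem. Section~4 treats the branching process and the contour. Section~5
comments on other classes of triangulations.

\section{Definitions and results}

\subsection{Triangulations}

\begin{definition}
A \emph{triangulation of the $p$-gon}, $p\ge2$, is a planar map without loops in which one face,
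the \emph{root face}, is bounded by a simple cycle of length $p$ and all other faces are
triangles. One vertex of this cycle is distinguished as the \emph{root}. Multiple edges are allowed.
\end{definition}

These are the type II triangulations of \cite{AS} and the rooted near-triangulations of \cite{K}.
As usual, a single edge counts as a triangulation of the $2$-gon. We write $|D|$ for the number of
inner vertices of $D$, and $T(n,p)$ for the number of triangulations of the $p$-gon with $|D|=n$.
The classical enumeration (see \cite[Section 2.1]{AS}) gives, with a constant $c>0$,
\begin{equation}\label{eq.C}
T(n,p)\underset{n\to\infty}{\sim}C(p)\Big(\frac{27}2\Big)^n n^{-5/2},\qquad
C(p)=c\,\frac{(2p-3)!}{(p-2)!^2}\Big(\frac94\Big)^p,
\end{equation}
\begin{equation}\label{eq.Z}
\sum_{n\ge0}T(n,p)\Big(\frac2{27}\Big)^n=\frac{(2p-4)!}{(p-2)!\,p!}\Big(\frac94\Big)^{p-1}.
\end{equation}

\subsection{UIPT}

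\begin{theorem}[Angel, Schramm]\label{thm.as}
Fix $l\ge2$. As $n\to\infty$, the uniform triangulation of the $l$-gon with $n$ inner vertices
converges in law, in the local topology, to an infinite triangulation $S_\infty(l)$. Almost surely
the limit is locally finite and has one end.
\end{theorem}

For the sphere this is \cite[Theorems 1.8 and 1.10]{AS}, and opening the root edge turns the sphere
into the $2$-gon. Other values of $l$ follow by conditioning on a fixed neighbourhood of the root
bounded by a simple $l$-cycle. We draw $S_\infty(l)$ so that it covers the plane and the root face
is bounded.

A \emph{cylinder} is a finite loopless triangulation of an annulus bounded by two disjoint simple
cycles, the \emph{lower} and the \emph{upper} boundary, with a root on the lower one. We write
$A\subset S$ if $S$ is obtained by gluing a triangulation to the upper boundary of the cylinder $A$.

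\begin{lemma}[spatial Markov property, cf.\ \cite{AS}]\label{lemma.markov}
Let a cylinder $A$ have lower length $l$, upper length $k$, and $m$ vertices off the lower boundary.
Then
\[ \P\{A\subset S_\infty(l)\}=\frac{C(k)}{C(l)}\Big(\frac2{27}\Big)^m, \]
and given this event the part outside $A$ has the law of $S_\infty(k)$.
\end{lemma}

\begin{proof}
Fix an upper vertex of $A$ as the root of the outer part. The root of $S$ determines the position of
$A$ in $S$, and gluing along a simple cycle creates no loop. So for $n>m$ the triangulations
$S\supset A$ with $|S|=n$ correspond bijectively to the triangulations of the $k$-gon with $n-m$
inner vertices. At size $n$ the event therefore has probability $T(n-m,k)/T(n,l)$, and the outer
part is uniform. The event, and any given ball in the outer part, depend on a ball of fixed radius
in $S$, so we may let $n\to\infty$.
\end{proof}

\subsection{Main results}

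The \emph{height} of a vertex is its graph distance to the boundary of the root face. The
\emph{ball} $B_R$, $R\ge1$, is the union of the triangles having a vertex of height less than $R$.
The \emph{hull} $\barB_R$ is $B_R$ together with the bounded components of its complement, other
than the root face. Let $\gamma_R$ be the outer boundary of $\barB_R$, let $\gamma_0$ be the root
boundary, and let $X_R$ be the length of $\gamma_R$.

We work in $S_\infty(l)$ with $l\ge2$ fixed, so $X_0=l$. Implied constants may depend on $l$ and on
the order of the moment. The next three statements contain Theorems 4, 5 and 6 of \cite{K}. The
first is the main one; it is stated there for $l=2$.

\begin{theorem}\label{thm.profile}
As $R\to\infty$, $X_R/R^2$ converges in distribution to a random variable $\xi$ with density
$\frac2{\sqrt\pi}\,x^{1/2}e^{-x}$, $x>0$. Moreover, for every integer $n\ge1$,
\begin{equation}\label{eq.moments}
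\E X_R^{n/2}=\frac2{\sqrt\pi}\,\Gamma\Big(\frac{n+3}2\Big)R^n+O(R^{n-1}).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm.bp}
Let $F_0(t)=2(1-t)^{-1/2}-4+2(1-t)^{1/2}$, and let $\barzeta$ be the modified critical branching
process of Section~\ref{section.mbp}. For all $k\ge2$ and $R\ge0$,
\[ \P\{X_R=k\}=\frac{[t^k]F_0}{[t^l]F_0}\;\P\{\barzeta(R)=l\mid\barzeta(0)=k\}. \]
\end{theorem}

\begin{theorem}\label{thm.lc}
For every $R\ge1$ there is a random simple cycle that is disjoint from $\barB_R$, separates
$\barB_R$ from infinity, and has expected length at most $12R+O(1)$.
\end{theorem}

\section{One layer}

\subsection{The hull}

\begin{definition}
A \emph{layer} is a cylinder in which the triangle under each upper edge has its third vertex on
the lower boundary.
\end{definition}

\begin{lemma}\label{lemma.hull}
In $S=S_\infty(l)$:
\begin{itemize}
\item[(a)] $\barB_1$ is a layer, and it is the only layer $L$ with $L\subset S$;
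\item[(b)] $\barB_{R+1}$ is the union of $\barB_R$ and the $1$-hull of the part of $S$ outside
$\gamma_R$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Turning around the vertices of $\gamma_0$, we can attach the triangles of $B_1$ one at a time,
each along an edge already present. So the graph of $B_1$ has no cut vertex, and its unbounded face
is bounded by a simple cycle $\gamma_1$. Take an edge of $\gamma_1$. The triangle on its outer side
is not in $B_1$, so the edge does not touch $\gamma_0$. The triangle on its inner side is in $B_1$,
so its third vertex lies on $\gamma_0$. Thus $\barB_1$ is a layer.

If $L\subset S$ is any layer, then its upper boundary lies in $B_1$, while no triangle outside $L$
does. Hence $L=\barB_1$.

(b) Suppose that $\gamma_R$ is a simple cycle whose vertices have height $R$, as is true for $R=1$.
The height of a vertex outside it is $R$ plus the distance to $\gamma_R$. So a triangle outside
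$\gamma_R$ lies in $B_{R+1}$ exactly when it touches $\gamma_R$. This gives the claim, and by (a)
the assumption holds for $R+1$.
\end{proof}

Thus $\barB_R$ is a stack of $R$ layers, and a stack $A$ of $R$ layers equals $\barB_R$ if and only
if $A\subset S$. By Lemma~\ref{lemma.markov}, given $\barB_R$ the outer part has the law of
$S_\infty(X_R)$. In particular $(X_R)$ is a homogeneous Markov chain on $\{2,3,\dots\}$.

\subsection{Layer construction}

\begin{definition}
A \emph{slot} of \emph{width} $d\ge0$ is a finite triangulation of the $(d+2)$-gon. Its root is
called the \emph{top}, the two boundary edges at the top are the \emph{sides}, and the other $d$
boundary edges form the \emph{base}. A slot of positive width is \emph{bad} if an edge joins the
two ends of its base.

A sequence of slots $(D_1,\dots,D_k)$ of total width $l$ is \emph{admissible} if $k,l\ge2$ and no
$D_i$ is a bad slot of width $l$.
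\end{definition}

By a \emph{marked} cylinder we mean a cylinder with its root forgotten and one upper vertex
distinguished.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\foreach \a/\b/\c in {0/2/0.5, 2/4/3.5, 4/6/3.5, 6/8/7.5}
  \filldraw[fill=black!15] (\a,1.4)--(\b,1.4)--(\c,0)--cycle;
\draw (-0.4,0)--(8.4,0) (-0.4,1.4)--(8.4,1.4);
\foreach \a in {0,2,4,6,8} \fill (\a,1.4) circle (1.6pt);
\foreach \a in {0.5,1.5,2.5,3.5,5.5,7.5} \fill (\a,0) circle (1.6pt);
\node[above] at (2,1.4) {$x$};
\node[above] at (4,1.4) {$y$};
\node[below] at (0.5,0) {$\sigma(x)$};
\node[below] at (3.5,0) {$\sigma(y)$};
\end{tikzpicture}
\caption{Part of a layer. The shaded triangles are separated by slots of widths $3$, $0$ and $2$.
The map $\sigma$ is used in Section~\ref{section.lc}.}
\label{fig.layer}
\end{figure}

\begin{lemma}\label{lemma.slots}
Marked layers with upper length $k$ and lower length $l$ correspond bijectively to admissible
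sequences of $k$ slots of total width $l$.
\end{lemma}

\begin{proof}
Cut out the $k$ triangles under the upper edges (Figure~\ref{fig.layer}). At each upper vertex there
remains a slot with that vertex as its top, and the bases partition the lower boundary. If one base
is the whole lower boundary, the cut separates its two ends. List the slots clockwise from the mark.

Conversely, take $k\ge2$ slots of total width $l\ge2$ and glue them along their sides in a ring,
with a triangle between each slot and the next. This inverts the cutting and gives an annulus with
simple boundaries. Two vertices of the same piece are identified only if they are the ends of a base
of width $l$. So a loop appears exactly when a slot of width $l$ is bad.
\end{proof}

\subsection{Layer enumeration}

Give a slot $D$ of width $d$ the weight $w(D)=9^{1-d}(2/27)^{1+|D|}$. By \eqref{eq.Z} the slots of
width $d$ have total weight
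\[ \theta(d)=\frac32\,\frac{(2d)!}{4^d\,d!\,(d+2)!}=2\,[t^{d+2}](1-t)^{3/2}. \]
In particular $\theta(0)=3/4$ and $\theta(d)=O(d^{-5/2})$. With $s=\sqrt{1-t}$,
\[ \phi(t):=\sum_{d\ge0}\theta(d)t^d=\frac{2s^3-3s^2+1}{(1-s^2)^2}=1-\frac{s^2}{(1+s)^2}. \]
So $\theta$ is a probability law of mean one, and
\begin{equation}\label{eq.shift}
v(\phi(t))=v(t)+1,\qquad\text{where}\quad v(t)=(1-t)^{-1/2}-1 .
\end{equation}
Let $\beta(d)$ be the total weight of the bad slots of width $d$. For Theorem~\ref{thm.profile} we
need only the trivial bound $0\le\beta(d)\le\theta(d)$.

For $k\ge2$ put $h(k)=\frac12[t^k]F_0$. Since $F_0'(t)=t(1-t)^{-3/2}$,
\begin{equation}\label{eq.h}
h(k)=\frac{(2k-3)!}{2k\,4^{k-2}\,(k-2)!^2}=\frac{2k-2}{2k-1}\,[t^k]v=\frac{1+O(1/k)}{\sqrt{\pi k}} .
\end{equation}
Comparing with \eqref{eq.C}, we see that $C(k)$ is proportional to $9^k\,k\,h(k)$.

\begin{lemma}\label{lemma.kernel}
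Let $Q$ be the nonnegative matrix
\begin{equation}\label{eq.Q}
Q(k,l)=[t^l]\phi(t)^k-k\,(3/4)^{k-1}\beta(l),\qquad k,l\ge2 .
\end{equation}
Then in $S_\infty(l)$
\begin{equation}\label{eq.law}
\P\{X_R=k\}=\frac{h(k)}{h(l)}\,Q^R(k,l).
\end{equation}
\end{lemma}

\begin{proof}
Mark a uniformly chosen vertex of $\gamma_1$. Fix an admissible sequence $(D_1,\dots,D_k)$ with
widths $d_i$ adding up to $l$. If its layer has $m$ vertices off the lower boundary, then
\begin{equation}\label{eq.count}
m=\sum_i(1+|D_i|),\qquad k-l=\sum_i(1-d_i).
\end{equation}
A marked layer can be rooted in $l$ distinct ways, and each mark is chosen with probability $1/k$.
By Lemmas~\ref{lemma.markov}, \ref{lemma.hull} and \ref{lemma.slots}, the sequence occurs with
probability
\begin{equation}\label{eq.prod}
\frac lk\cdot\frac{C(k)}{C(l)}\Big(\frac2{27}\Big)^m
=\frac{h(k)}{h(l)}\,9^{k-l}\Big(\frac2{27}\Big)^m
=\frac{h(k)}{h(l)}\prod_i w(D_i).
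\end{equation}
All sequences of $k$ slots of total width $l$ together have weight $[t^l]\phi^k$. The inadmissible
ones consist of a bad slot of width $l$ and $k-1$ slots of width $0$. So the admissible ones have
total weight $Q(k,l)$. This proves \eqref{eq.law} for $R=1$. The general case follows from the
Markov property, because the factors $h$ telescope.
\end{proof}

\section{Moments}\label{section.moments}

\subsection{Two observations}

For $j\ge1$ define nonnegative test functions
\[ f_j(k)=\frac{[t^k]\,v(t)^j}{h(k)},\qquad k\ge2 . \]

\begin{lemma}\label{lemma.pascal}
For $j\ge2$ and $p\ge2$,
\[ \E\big(f_j(X_{R+1})\mid X_R=p\big)=\sum_{i=1}^j\binom ji f_i(p)-4j\,\frac{\beta(p)}{h(p)} . \]
\end{lemma}

\begin{proof}
Write $v^j=\sum_k c_kt^k$. The $c_k$ are nonnegative, and $c_0=c_1=0$ because $v(0)=0$. By
Lemma~\ref{lemma.kernel}, the left side multiplied by $h(p)$ is
\[ \sum_{k\ge2}c_k\,Q(k,p)=[t^p]\,v(\phi(t))^j-(v^j)'(3/4)\,\beta(p). \]
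Now $v(\phi)^j=(v+1)^j$ by \eqref{eq.shift}, while $v(3/4)=1$ and $v'(3/4)=4$.
\end{proof}

\begin{lemma}\label{lemma.green}
The numbers $\eps_R=\E(1/X_R)$ have a finite sum.
\end{lemma}

\begin{proof}
By \eqref{eq.Q}, row $k$ of $Q$ has sum at most $1-\phi(0)^k=1-(3/4)^k$. So $Q$ is the transition
matrix of a killed chain, which dies with probability at least $(3/4)^l$ at each visit to $l$. From
any starting point its expected number of visits to $l$ is therefore at most $(4/3)^l$. By
\eqref{eq.law} and \eqref{eq.h},
\[ \sum_{R\ge0}\eps_R=\sum_{k\ge2}\frac{h(k)}{k\,h(l)}\sum_{R\ge0}Q^R(k,l)
\le\frac{(4/3)^l}{h(l)}\sum_{k\ge2}\frac{h(k)}k<\infty.\qedhere \]
\end{proof}

\subsection{Proof of Theorem \ref{thm.profile}}

Let $M_j(R)=\E f_j(X_R)$. By \eqref{eq.h}, $f_1(k)=1+1/(2k-2)$, so $M_1(R)=1+O(\eps_R)$. Also
$\beta(p)/h(p)\le\theta(p)/h(p)=O(p^{-2})$. Hence Lemma~\ref{lemma.pascal} shows that all $M_j(R)$
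are finite, and that for $j\ge2$
\[ M_j(R+1)-M_j(R)=\sum_{i=1}^{j-1}\binom ji M_i(R)+O(\eps_R). \]
We claim that
\begin{equation}\label{eq.M}
M_j(R)=jR^{j-1}+O(R^{j-2}),\qquad j\ge2 .
\end{equation}
For $j=2$ the increment is $2+O(\eps_R)$, and Lemma~\ref{lemma.green} applies. For $j\ge3$ the
increment is $j(j-1)R^{j-2}+O(R^{j-3})$ by induction on $j$, and we sum over $R$.

It remains to pass from the $f_j$ to powers. For $a>0$ we have
$[t^k](1-t)^{-a}=k^{a-1}(1+O(1/k))/\Gamma(a)$. Expanding $v^{n+1}$ in powers of $(1-t)^{-1/2}$ and
using \eqref{eq.h}, we get
\[ k^{n/2}=\frac{\Gamma(\frac{n+1}2)}{\sqrt\pi}\,f_{n+1}(k)+O(k^{(n-1)/2}),\qquad n\ge1 . \]
Put $k=X_R$ and take expectations. Since $(n+1)\Gamma(\frac{n+1}2)=2\Gamma(\frac{n+3}2)$,
\eqref{eq.M} and induction on $n$ give \eqref{eq.moments}.

Thus the $n$th moment of $\sqrt{X_R}/R$ tends to
$\frac2{\sqrt\pi}\Gamma(\frac{n+3}2)=\E\,\xi^{n/2}$. The variable $\sqrt\xi$ has finite exponential
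moments, so its law is determined by its moments. Hence $\sqrt{X_R}/R\to\sqrt\xi$ in distribution.
\qed

\section{Branching process}

\subsection{Proof of Theorem \ref{thm.bp}}\label{section.mbp}

In the process $\barzeta$, particles reproduce independently with the critical law $\theta$, with one
exception. If exactly one particle of a generation has children, and it has $d$ of them, then with
probability
\[ \frac{\theta(d-1)}{6\,\theta(d)}=\frac{d+2}{6d-3} \]
they are discarded and the process dies out. In other words, a sole parent of $d\ge1$ children has
weight $[t^d](\phi-t\phi/6)$, which is the rule of \cite[Section~4.1]{K}. The process never jumps to
$1$, and $0$ is absorbing.

\begin{lemma}\label{lemma.beta}
For $d\ge1$, $\beta(d)=\theta(d-1)/6$.
\end{lemma}

\begin{proof}
Let $a,b$ be the ends of the base of a bad slot of width $d$. Cut along the edge $ab$ nearest to the
top. The lower piece is an arbitrary triangulation of the $(d+1)$-gon. The upper piece is an arbitrary
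triangulation of a triangle with no second edge $ab$, a class that does not depend on $d$. Hence
$\beta(d)/\theta(d-1)$ is constant. Every slot of width $1$ is bad, so the constant is
$\theta(1)/\theta(0)=1/6$.
\end{proof}

Consequently \eqref{eq.Q} is the transition matrix of $\barzeta$ on $\{2,3,\dots\}$, and
Theorem~\ref{thm.bp} is formula \eqref{eq.law}. \qed

\subsection{Linear contour}\label{section.lc}

Orient the cycles $\gamma_i$ clockwise. For $x\in\gamma_{i+1}$ let $\sigma(x)\in\gamma_i$ be the first
vertex of the base of the slot with top $x$; a side of that slot joins it to $x$. If $xy$ is an edge of
$\gamma_{i+1}$, this base runs from $\sigma(x)$ to $\sigma(y)$ (Figure~\ref{fig.layer}). We call its
edges the \emph{children} of $xy$.

Let $N_n$ be the number of edges of $\gamma_n$ that have a descendant in $\gamma_0$. For
quadrangulations, Le~Gall and Leh\'ericy \cite{LL} computed the exact law of the analogous number. A
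bound on the mean needs no such computation.

\begin{lemma}\label{lemma.insert}
For every $l\ge2$ and $n\ge1$, $\;\E N_n\le \E X_n/(n+1)^2$.
\end{lemma}

\begin{proof}
Mark a uniform vertex $x$ of $\gamma_n$. Then $\sigma(x),\sigma^2(x),\dots$ mark the lower layers.
Lemma~\ref{lemma.slots}, applied to each layer, encodes the marked hull by the sequence
$(\tau_1,\dots,\tau_k)$ of family trees of the edges of $\gamma_n$. The trees have height at most $n$,
with $l$ vertices at depth $n$ in all. Each vertex of depth less than $n$ carries a slot whose width is
its number of children. The only constraint is that the slots at each depth form an admissible
sequence.

The identities \eqref{eq.count} remain true when summed over the slots of all $n$ layers. So, as in
\eqref{eq.prod}, an allowed sequence of $k$ trees has probability
$\frac{h(k)}{h(l)}\prod_i w(\tau_i)$, where $w(\tau)$ is the product of the weights of the slots of
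$\tau$.

Call a tree \emph{short} if it does not reach depth $n$. The total weight $q$ of all short trees is the
probability that a Galton--Watson tree with offspring law $\theta$ has an empty $n$th generation, that
is, the $n$th iterate of $\phi$ at $0$. By \eqref{eq.shift} $v(q)=n$, so $q=1-(n+1)^{-2}$.

Putting a short tree in front of an allowed sequence gives an allowed sequence. Indeed, at each depth
the old slots have positive total width, so a slot can have the full width only if it is old and had
the full width before. Therefore
\[ \P\{X_n=k+1,\ \tau_1\text{ is short}\}\ge q\,\frac{h(k+1)}{h(k)}\,\P\{X_n=k\}. \]
Multiply by $k+1$ and sum over $k$. The mark is uniform and $X_n-N_n$ trees are short, so the left
sides add up to at most $\E(X_n-N_n)$. By \eqref{eq.h} the sequence $k\,h(k)$ increases, so the right
sides add up to at least $q\,\E X_n$. As $\E X_n$ is finite, $\E N_n\le(1-q)\,\E X_n$.
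\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.lc}]
For an edge $xy$ of $\gamma_{i+1}$, the path $\sigma(x),x,y,\sigma(y)$ can be deformed, across one
triangle and one slot, to the arc formed by the children of $xy$. By induction, for an edge $xy$ of
$\gamma_{2R+1}$ the path
\[ \sigma^R(x),\dots,\sigma(x),\,x,\,y,\,\sigma(y),\dots,\sigma^R(y), \]
which has length $2R+1$, is homotopic outside $\barB_R$ to the arc of descendants of $xy$ in
$\gamma_{R+1}$.

The nonempty arcs partition $\gamma_{R+1}$; let $N$ be their number. The corresponding $N$ paths join up
into a closed walk homotopic to $\gamma_{R+1}$, which thus winds once around $\barB_R$ without touching
it. One of the simple cycles contained in this walk has nonzero winding number, and so separates
$\barB_R$ from infinity.

Apply Lemma~\ref{lemma.insert} with $n=R$ to the part outside $\gamma_{R+1}$, conditionally on
$\barB_{R+1}$. Since $\E X_r=\frac32r^2+O(r)$ by \eqref{eq.moments}, the expected length of the cycle is
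at most\footnote{The statement in \cite{K} names no constant. The bound $10R$ in its proof charges $R$
edges to each of the $N$ paths rather than $2R+1$.}
\[ (2R+1)\,\E N\le\frac{2R+1}{(R+1)^2}\,\E X_{2R+1}=12R+O(1).\qedhere \]
\end{proof}

\section{Universality}

The proof shows why the ban on loops leaves the limit unchanged. When loops are allowed,
\eqref{eq.Q} and \eqref{eq.law} hold for $k,l\ge1$ with $\beta=0$ and $h(k)=[t^k]v$; see \cite{CL3,M}.
Then $f_1=1$, and the recursion for $M_j$ is exact. The two models differ only by the terms $O(\eps_R)$,
which are summable. Triangulations without multiple edges have the same $\phi$ and a different
constraint on the slots \cite{S}; we do not treat them here.

\end{document}
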